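\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BP}{\mathbb P}
\newcommand{\BU}{\mathbb U}
\newcommand{\BV}{\mathbb V}
\newcommand{\BW}{\mathbb W}
\newcommand{\BF}{\mathbb F}
\newcommand{\D}{\mathcal D}
\newcommand{\MHS}{\mathrm{MHS}}
\newcommand{\MHM}{\mathrm{MHM}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\var}{\mathrm{var}}
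\newcommand{\reg}{\mathrm r}

\begin{document}

\title[Hodge-$\D$ in transcendence degree one]
{Regulators on $K_1$ and the failure of the Hodge-$\D$-conjecture
in transcendence degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14C25, 14C30, 14C35, 19E15}
\keywords{Higher Chow group, regulator, Deligne cohomology,
normal function, field of definition}

\begin{abstract}
Beilinson's Hodge-$\D$-conjecture predicts that the real regulator on
$\CH^k(X,1)\otimes\BR$ is onto when $X$ is smooth, projective and
defined over $\Qb$. It is known to fail for very general surfaces of
degree $d\geq5$ in $\BP^3$. We show that one transcendental parameter
is enough. For each $d\geq5$ we write down a pencil of surfaces of
degree $d$, defined over $\BQ$, in which the conjecture fails at every
transcendental value of the parameter. For prime $d\geq7$ the regulator
of these surfaces takes only decomposable values. We also prove a
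converse to the conjecture: a curve, an Abelian variety or a $K3$
surface is defined over $\Qb$ as soon as the conjecture holds for all
its products with varieties defined over $\Qb$.
\end{abstract}

\maketitle

\section{Statement of results}\label{S1}

For a smooth projective complex variety $X$, Bloch's higher Chow group
$\CH^k(X,1)$ \cite{Blo} carries a cycle class map and a real regulator,
\[
\CH^k(X,1)\xrightarrow{\ \cl_{k,1}\ }H^{2k-1}_{\D}(X,\BQ(k))
\longrightarrow H^{2k-1}_{\D}(X,\BR(k)),
\]
the regulator $\reg_{k,1}$ being the composite. One says that the
Hodge-$\D$-conjecture (for $K_1$) holds for $X$ if
$\reg_{k,1}\otimes\BR$ is onto for all $k$; see \cite{Bei1} and
\cite{Ja}. This is expected whenever $X$ is defined over $\Qb$.

Over $\BC$ the picture for surfaces in $\BP^3$ is as follows. In degree
at most $3$ all of $H^2$ is algebraic and the conjecture is immediate.
It holds for a general quartic by a theorem of Chen and Lewis
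\cite{CL2}. For a very general surface of degree $d\geq5$,
M\"uller-Stach \cite{MS}, building on \cite{No} and \cite{G-S}, showed
that the regulator takes only the values given by decomposable cycles,
so that the conjecture fails. Chen and Lewis \cite{CL1} proved the same
for a product of two very general curves whose genera satisfy
$g_1g_2\geq2$.

These counterexamples come from infinitesimal computations which need
several independent directions of deformation. A very general quintic
has $40$ algebraically independent moduli, and the products in
\cite{CL1} have at least $4$. This leaves the question of how much
transcendence the conjecture tolerates. For the Bloch--Beilinson
conjecture on the injectivity of the Abel--Jacobi map, the analogous
question was answered by Schoen and by Green, Griffiths and Paranjape:
it fails in transcendence degree one (see \cite{GGP}). We give the
same answer for the Hodge-$\D$-conjecture, in every degree $d\geq5$.

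\begin{thm}\label{T1}
Let $d\geq5$, let $t\in\BC$ be transcendental, and let
$X_t\subset\BP^3$ be the smooth surface
\begin{equation}\label{E1}
(x^2+txy+y^2)(x^{d-2}+y^{d-2})=z^d-zw^{d-1}-w^d .
\end{equation}

{\rm (i)} The map $\reg_{2,1}\otimes\BR$ is not onto for $X_t$. Hence
over every subfield of $\BC$ not contained in $\Qb$ there is a smooth
surface of degree $d$ for which the Hodge-$\D$-conjecture fails.

\medskip

{\rm (ii)} If $d\geq7$ is prime, then $\CH^2(X_t,1)\otimes\BQ$ and its
subspace of decomposable cycles have the same image under $\cl_{2,1}$.
\end{thm}

Here all cycles defined over $\BC$ are allowed, not only those defined
over $\BQ(t)$. Note also that no transcendental $t$ is excluded.

Our second result says that every transcendental modulus which is seen
by the periods leads to a counterexample. We call $H^i(Y)$
\emph{isotrivial} if it has finite monodromy in a spread of $Y$ over
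$\Qb$ (Definition \ref{D1}).

\begin{thm}\label{T2}
{\rm (i)} Let $Y$ be a smooth projective complex variety such that
$H^i(Y)$ is not isotrivial. Choose $j\geq i$ with $2^j>b_i(Y)$ and
$i+j=2k-2$ even. Let $E_1,\dots,E_j$ be pairwise nonisogenous elliptic
curves over $\Qb$ without complex multiplication. Then
$\reg_{k,1}\otimes\BR$ is not onto for
$Y\times E_1\times\cdots\times E_j$.

\medskip

{\rm (ii)} Let $Y$ be a curve, an Abelian variety or a projective $K3$
surface. If the Hodge-$\D$-conjecture holds for $Y\times Z$ for every
smooth projective $Z$ defined over $\Qb$, then $Y$ can be defined over
$\Qb$.

\medskip

{\rm (iii)} Let $C$ be a curve of genus $g$ which cannot be defined
over $\Qb$, and let $D$ be the smooth projective model of
$y^2=x^n-x-1$, where $n\geq2g+3$. Then $\reg_{2,1}\otimes\BR$ is not
onto for $C\times D$.
\end{thm}

For instance, (i) applies to a product of four elliptic curves of which
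only one has a transcendental $j$-invariant. This should be compared
with \cite{CL3}, where failure for very general products of elliptic
curves is deduced from a conjecture on the Chow groups of products of
Kummer surfaces.

\medskip

The proofs rest on two observations. The first is that a cycle with
nonzero regulator has to degenerate. A cycle on a transcendental fiber
spreads out to a normal function. On the nonconstant part of the
cohomology, such a normal function is determined by its residues, and
these are Hodge classes attached to special fibers. This formalism is
standard; see \cite{Bei2}, \cite{Sa2} and \cite{K-L}. The difficulty in
applying it is that the cycle may be defined only after an unknown base
change, over which we have no control of the cohomology of the family.

The second observation removes this difficulty. We consider variations
$\BV\otimes H$, where $H$ is a \emph{constant, simple} Hodge structure
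with $\dim H>\rk\BV$. A nonzero residue would embed a twist of $H^\vee$
in a space of dimension at most $\rk\BV$, which is impossible. The
obstruction involves only the rank of $\BV$, so it survives every base
change. The surfaces \eqref{E1} are dominated by products of two
curves. The right side of \eqref{E1} supplies a large simple $H$, by a
theorem of Zarhin, and the symmetry $x\leftrightarrow y$ of the left
side cuts the moving factor into pieces of smaller rank.

The method has limits. It says nothing about the conjecture over $\Qb$.
Our surfaces contain $d^2$ lines, and we do not obtain an example of
Picard number one in transcendence degree one.

\section{Notation}\label{S2}

We regard $\Qb$ as a subfield of $\BC$. Varieties are irreducible, and
cohomology has rational coefficients unless we say otherwise. Pure
Hodge structures and their variations are rational and polarizable, so
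that sub-objects are direct summands. A Hodge structure is
\emph{simple} if it is nonzero and has no proper nonzero sub-Hodge
structure. We write $\MHS$ for the category of graded-polarizable mixed
Hodge structures, and $\MHM(T)$ for the category of mixed Hodge modules
on $T$ \cite{Sa1}.

Let $S$ be a variety over $\Qb$. A point $s\in S(\BC)$ is
\emph{generic} if it lies on no proper closed subvariety defined over
$\Qb$. A \emph{spread} of a smooth projective complex variety $Y$ is a
smooth projective morphism $\pi:\mathcal Y\to S$ over $\Qb$, with $S$
smooth and affine, together with a generic point $s$ and an isomorphism
$\mathcal Y_s\cong Y$. Spreads always exist.

Let $\BV\subset R^i\pi_*\BQ$ be a subvariation on $S(\BC)$. Its
monodromy is semisimple \cite[4.2]{De}, so there is a canonical
splitting
\[
\BV=\BV^{\fin}\oplus\BV^{\var}
\]
into the sum of the irreducible local subsystems with finite monodromy
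and the sum of those with infinite monodromy. It is preserved by all
endomorphisms of $\BV$. By the theorem of the fixed part
\cite[4.1]{De}, applied on a finite cover, $\BV^{\fin}$ is a
subvariation whose Hodge decomposition is flat. Its orthogonal
complement $\BV^{\var}$ is a subvariation too. No nonzero vector of
$\BV^{\var}$ is fixed by a subgroup of finite index of $\pi_1(S(\BC))$.

\begin{defn}\label{D1}
We say that $H^i(Y)$ is \emph{isotrivial} if
$(R^i\pi_*\BQ)^{\var}=0$ for some spread of $Y$.
\end{defn}

\section{Regulators}\label{S3}

{\it (a) Components.\/}
For a Hodge structure $W$ of weight $2k-2$ put
\[
J(W)=\frac{W_\BC}{F^kW_\BC+(2\pi\sqrt{-1})^kW},\qquad
J_\BR(W)=\frac{W_\BC}{F^kW_\BC+(2\pi\sqrt{-1})^kW_\BR}.
\]
Both are additive functors of $W$, and
\begin{equation}\label{E2}
J(W)=\Ext^1_{\MHS}(\BQ,W(k)),\qquad
\dim_\BR J_\BR(W)=\dim_\BC W^{k-1,k-1}.
\end{equation}
The targets of $\cl_{k,1}$ and $\reg_{k,1}$ are $J(H^{2k-2}(X))$ and
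$J_\BR(H^{2k-2}(X))$. Both maps commute with pull-back and push-forward
along morphisms of smooth projective varieties.

If $q:H^{2k-2}(X)\to W$ is a projection onto a sub-Hodge structure, we
call $J(q)\circ\cl_{k,1}$ the \emph{$W$-component} of $\cl_{k,1}$.
From \eqref{E2} we get the following.

\begin{lem}\label{L1}
If the $W$-component of $\cl_{k,1}$ is zero, then the image of
$\reg_{k,1}\otimes\BR$ meets $J_\BR(W)$ only in $0$. If moreover
$W^{k-1,k-1}\neq0$, then $\reg_{k,1}\otimes\BR$ is not onto.
\end{lem}

{\it (b) Surfaces.\/}
For a surface $X$ write $H^2(X)=\NS(X)_\BQ\oplus T(X)$, where $T(X)$ is
the transcendental part. The decomposable cycles, that is, the products
of divisors with constants in $\BC^\times$, have image
$J(\NS(X)_\BQ)$ under $\cl_{2,1}\otimes\BQ$.

The Hodge structure $T(X)$ has no nonzero summand of type $(1,1)$.
Therefore a morphism of Hodge structures $H^2(X)\to H^2(X')$ respects
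the two splittings. It is zero on $T(X)$ if it is zero on
$H^{2,0}(X)$, and it is injective on $T(X)$ if it is injective on
$H^{2,0}(X)$.

\medskip

{\it (c) Families.\/}
For a smooth quasiprojective complex variety $U$ there is a cycle class
map to absolute Hodge cohomology,
\[
\CH^k(U,1)\longrightarrow
\Hom_{D^b\MHM(U)}\bigl(\BQ_U,\BQ_U(k)[2k-1]\bigr).
\]
It commutes with pull-back and equals $\cl_{k,1}$ when $U$ is
projective \cite{Bei2}, \cite{Sa2}.

Let $f:\mathcal X\to T$ be smooth and projective, with $T$ smooth and
quasiprojective, and let $\Xi\in\CH^k(\mathcal X,1)$. By adjunction the
class of $\Xi$ is a morphism $\BQ_T\to Rf_*\BQ(k)[2k-1]$. Choose a
decomposition $Rf_*\BQ\cong\bigoplus_nR^nf_*\BQ[-n]$ in $D^b\MHM(T)$
which induces the identity on cohomology sheaves. Projecting to the
summand $n=2k-2$ gives the \emph{normal function}
\begin{equation}\label{E3}
\nu_\Xi\in\Hom_{D^b\MHM(T)}\bigl(\BQ_T,R^{2k-2}f_*\BQ(k)[1]\bigr).
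\end{equation}
Its restriction to a point $b\in T$ is
$\cl_{k,1}(\Xi|_{\mathcal X_b})$. The choice of decomposition does not
affect this value, since
$\Hom_{\MHS}(\BQ,H^{2k-1}(\mathcal X_b)(k))=0$ for reasons of weight.

Finally, for a direct summand $\BW$ of $R^{2k-2}f_*\BQ(k)$, pushing
forward to a point gives an exact sequence
\begin{equation}\label{E4}
\begin{split}
0\to\Ext^1_{\MHS}\bigl(\BQ,H^0(T,\BW)\bigr)
&\to\Hom_{D^b\MHM(T)}\bigl(\BQ_T,\BW[1]\bigr)\\
&\to\Hom_{\MHS}\bigl(\BQ,H^1(T,\BW)\bigr).
\end{split}
\end{equation}

\section{A vanishing theorem}\label{S4}

We first bound the size of the simple Hodge structures that can be
produced by residues.

\begin{lem}\label{L2}
Let $T$ be a smooth quasiprojective complex variety, and let $\BV$ be a
subvariation of $R^i\pi_*\BQ$ for a smooth projective family $\pi$ over
$T$. If $M$ is a simple Hodge structure of weight $i+2$ with
$\dim M>\rk\BV$, then
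\[
\Hom_{\MHS}\bigl(M,H^1(T,\BV)\bigr)=0 .
\]
\end{lem}

\begin{proof}
We may assume $\dim T\geq1$. By the Lefschetz theorem for
quasiprojective varieties \cite[II.5.1]{G-M}, there is a smooth
connected curve $B\subset T$ with $\pi_1(B)\to\pi_1(T)$ onto. The
restriction $H^1(T,\BV)\to H^1(B,\BV)$ is then an injective morphism of
mixed Hodge structures. So it suffices to treat $B$.

Let $j:B\to\overline B$ be the smooth compactification. In
$\MHM(\overline B)$ the intermediate extension $j_*\BV[1]$ is a
sub-object of $Rj_*\BV[1]$, and the quotient is supported on the finite
set $\overline B\setminus B$. Taking cohomology, we obtain an exact
sequence of mixed Hodge structures
\begin{equation}\label{E5}
H^1(\overline B,j_*\BV)\longrightarrow H^1(B,\BV)\longrightarrow
\bigoplus_{b\in\overline B\setminus B}L_b .
\end{equation}
As a vector space, $L_b$ is $H^1$ of a punctured disk around $b$ with
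coefficients in $\BV$, that is, the space of coinvariants of the local
monodromy. Thus $\dim L_b\leq\rk\BV$.

Let $\phi:M\to H^1(B,\BV)$ be a morphism. The induced map $M\to L_b$ is
not injective, because $\dim M>\dim L_b$. Since $M$ is simple, it is
zero. This holds for every $b$, so $\phi(M)$ lies in the image of the
first term of \eqref{E5}. That term is pure of weight $i+1$ \cite{Zu},
while $M$ has weight $i+2$. Hence $\phi=0$.
\end{proof}

\begin{prop}\label{P1}
Let $(\pi:\mathcal Y\to S,\ s)$ be a spread of $Y$, let $Z$ be a smooth
projective variety over $\Qb$, and let $i+j=2k-2$. Suppose given a
subvariation $\BV\subset R^i\pi_*\BQ$ and a sub-Hodge structure
$H\subset H^j(Z)$ such that
\begin{enumerate}
\item $\BV=\BV^{\var}$;
\item $H$ is simple and $\dim H>\rk\BV$.
\end{enumerate}
Then the $(\BV_s\otimes H)$-component of $\cl_{k,1}$ vanishes on
$\CH^k(Y\times Z_\BC,1)$.
\end{prop}

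The component is taken with respect to the K\"unneth projection,
followed by any projections $R^i\pi_*\BQ\to\BV$ of variations and
$H^j(Z)\to H$ of Hodge structures.

\begin{proof}
Let $\xi\in\CH^k(Y\times Z_\BC,1)$. The generic point $s$ embeds the
coordinate ring of $S$ in $\BC$. The cycle $\xi$ is defined over a
finitely generated extension of $\Qb(S)$ inside $\BC$, and extends over
an open subset of a model of that field. So there are a smooth affine
variety $T$ over $\Qb$, a dominant morphism $T\to S$, a point
$b\in T(\BC)$ over $s$, and a class
\[
\Xi\in\CH^k(\mathcal Y_T\times Z,1)
\]
whose restriction to the fiber over $b$ is $\xi$. We now extend scalars
to $\BC$.

Let $\BV_T$ be the pull-back of $\BV$, and put
$\BW=(\BV_T\otimes H)(k)$. The projection of the normal function
\eqref{E3} is a morphism $\nu:\BQ_T\to\BW[1]$, and its value at $b$ is
the component of $\cl_{k,1}(\xi)$ that we are considering. We show that
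$\nu=0$ by checking that both outer terms of \eqref{E4} vanish.

Since $T\to S$ is dominant and $S$ is smooth, the image of $\pi_1(T)$
has finite index in $\pi_1(S)$. By (1) we get $H^0(T,\BV_T)=0$, and so
$H^0(T,\BW)=0$.

Since $Z$ is defined over $\Qb$, the factor $H$ is constant on $T$.
Therefore $H^1(T,\BW)=H^1(T,\BV_T)\otimes H(k)$ as mixed Hodge
structures, and
\[
\Hom_{\MHS}\bigl(\BQ,H^1(T,\BW)\bigr)
=\Hom_{\MHS}\bigl(H^\vee(-k),H^1(T,\BV_T)\bigr).
\]
The Hodge structure $H^\vee(-k)$ is simple, has weight $2k-j=i+2$, and
has dimension greater than $\rk\BV_T$. So this group is zero by Lemma
\ref{L2}.
\end{proof}

\section{Cyclic covers of the line}\label{S5}

In this section $d\geq5$, and
\[
f_t=(x^2+txy+y^2)(x^{d-2}+y^{d-2}),\qquad g=z^d-zw^{d-1}-w^d .
\]
Let $S\subset\mathbb A^1_{\Qb}$ be the open set of those $t$ for which
$f_t$ has $d$ distinct roots in $\BP^1$. Its generic points are the
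transcendental numbers.

\subsection{Eigenspaces}\label{S51}

Let $f$ be a binary form of degree $d$ with distinct roots, and let
$C_f\subset\BP^2$ be the smooth curve $u^d=f(x,y)$. The group $\mu_d$
acts on it by $u\mapsto\zeta u$. For $1\leq a\leq d-1$, let
$H_a(C_f)\subset H^1(C_f,\BC)$ be the subspace on which each
$\zeta\in\mu_d$ acts by $\zeta^a$. These spaces span $H^1(C_f,\BC)$,
because $C_f/\mu_d=\BP^1$.

Write $R_n$ for the space of binary forms of degree $n$, with $R_n=0$
for $n<0$. By adjunction, $H^{1,0}_a(C_f)$ consists of the forms
\begin{equation}\label{E6}
m(x,y)\,u^{a-d}\,(x\,dy-y\,dx),\qquad m\in R_{d-2-a}.
\end{equation}
Complex conjugation exchanges $H_a$ and $H_{d-a}$. Hence
\begin{equation}\label{E7}
H_a^{1,0}(C_f)\cong R_{d-2-a},\qquad
H_a^{0,1}(C_f)\cong\overline{R_{a-2}},\qquad
\dim H_a(C_f)=d-2 .
\end{equation}

Fix a prime $p$ dividing $d$, and put $D_f=C_f/\mu_{d/p}$. This is the
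cyclic cover of $\BP^1$ of degree $p$ obtained by extracting a $p$-th
root of $f(x,1)$. It is branched exactly at the roots of $f$. We view
$H^1(D_f)$ inside $H^1(C_f)$. Its complexification is the sum of the
$p-1$ spaces $H_a(C_f)$ with $a$ divisible by $d/p$, so that
\begin{equation}\label{E8}
\dim H^1(D_f)=(p-1)(d-2).
\end{equation}
In particular $D_f$ has genus at least $2$.

\subsection{The constant factor}\label{S52}

We use the following theorem of Zarhin, proved in \cite{Za1} for $p=2$
and in \cite{Za2} for odd $p$.

\begin{thm}[Zarhin]\label{T3}
Let $h\in\BQ[x]$ be a polynomial of degree $n\geq5$ whose Galois group
is the symmetric group $\mathfrak S_n$, and let $p$ be a prime. Then
the Jacobian of the smooth projective model of $y^p=h(x)$ has geometric
endomorphism ring $\BZ[\zeta_p]$. In particular it is a simple Abelian
variety over $\BC$.
\end{thm}

The polynomial $x^n-x-1$ has Galois group $\mathfrak S_n$ over $\BQ$
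for every $n\geq2$ \cite{Os}. It follows that $g$ has distinct roots,
and that
\begin{equation}\label{E9}
H:=H^1(D_g)
\end{equation}
is a simple Hodge structure of dimension $(p-1)(d-2)$.

\subsection{The moving factor}\label{S53}

Let $\BU$ be the variation on $S(\BC)$ with fibers $H^1(D_{f_t})$. The
involution $\iota(x:y:u)=(y:x:u)$ acts on each $C_{f_t}$ and commutes
with $\mu_d$. It splits $\BU$ into $\mu_d$-stable subvariations
\[
\BU=\BU^+\oplus\BU^- .
\]
For a $\mu_d$-stable subvariation, a subscript $a$ denotes the
$\zeta^a$-eigenspace of its complexification.

\begin{lem}\label{L3}
{\rm (i)} $\rk\BU^\pm\leq(p-1)(d-3)<\dim H$.

\medskip

{\rm (ii)} At least one of $(\BU^+)^{\var}$ and $(\BU^-)^{\var}$ is
nonzero.
\end{lem}

\begin{proof}
(i) On the forms \eqref{E6}, the involution acts by
$m(x,y)\mapsto-m(y,x)$. This map has both eigenvalues $\pm1$ on $R_n$
for every $n\geq1$. The two degrees in \eqref{E7} add up to
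$d-4\geq1$, so one of them is positive. Thus both eigenvalues of
$\iota$ occur in each $H_a(C_{f_t})$, and each occurs with multiplicity
at most $d-3$. Now sum over the $p-1$ relevant values of $a$.

(ii) Otherwise the Hodge decomposition of $\BU$ is flat, and all the
curves $D_{f_t}$ are isomorphic by the Torelli theorem. A curve of
genus at least $2$ has finitely many automorphisms. So the sets
$\Sigma_t\subset\BP^1$ of roots of $f_t$ fall into finitely many orbits
of $\mathrm{PGL}_2(\BC)$. But all the $\Sigma_t$ contain the same
$d-2\geq3$ roots of $x^{d-2}+y^{d-2}$. A projective transformation
carrying some $\Sigma_t$ to a given $\Sigma_{t_0}$ sends three of these
fixed roots into $\Sigma_{t_0}$, so there are only finitely many such
transformations. Since $\Sigma_t$ determines $t$, each orbit accounts
for only finitely many values of $t$. This is a contradiction.
\end{proof}

For prime $d\geq7$ we can say more. We need the irreducibility of
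middle convolution \cite[Chapter 2]{Ka} in the following case. Let
$\mathcal L$ be a complex local system of rank one and finite order on
the complement of a finite subset of $\mathbb A^1$, with nontrivial
monodromy around at least two points of $\mathbb A^1$. Let
$\lambda\neq1$ be a root of unity, and let $\mathcal K_\sigma$ be the
local system of rank one on $\mathbb A^1\setminus\{\sigma\}$ with
monodromy $\lambda$. Then, as $\sigma$ varies, the spaces
\begin{equation}\label{E10}
H^1\bigl(\BP^1,j_*(\mathcal L\otimes\mathcal K_\sigma)\bigr)
\end{equation}
form an irreducible local system. Here $j$ is the inclusion in $\BP^1$
of the open set where both factors are defined.

\begin{lem}\label{L4}
If $d\geq7$ is prime, then $\BU^\pm=(\BU^\pm)^{\var}$.
\end{lem}

\begin{proof}
In this case $p=d$ and $D_{f_t}=C_{f_t}$. Work in the chart $x+y=1$,
and put $r=x-y$ and $s=r^2$. Then
\[
x^2+txy+y^2=\frac{2-t}{4}\,(s-\sigma),\qquad
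\sigma=\frac{t+2}{t-2},
\]
and $x^{d-2}+y^{d-2}=h(s)$, where $h$ has $(d-3)/2\geq2$ roots, all
simple and nonzero. So $C_{f_t}$ is the $(\mu_2\times\mu_d)$-cover of
the $s$-line given by
\[
r^2=s,\qquad u^d=\frac{2-t}{4}\,(s-\sigma)\,h(s),
\]
and $\iota$ acts by $r\mapsto-r$. The fiber of $\BU^\pm_a$ at $t$ is
therefore a space \eqref{E10}, where $\lambda$ is a primitive $d$-th
root of unity and $\mathcal L$ has monodromy $\lambda$ at the roots of
$h$ and $\pm1$ at $0$. The factor $(2-t)/4$ only twists the resulting
local system by one of rank one. As $\sigma$ is a coordinate on $S$,
we conclude that $\BU^\pm_a$ is irreducible.

Take $a=3$. Both degrees in \eqref{E7} are then positive, so both Hodge
types $(1,0)$ and $(0,1)$ occur in $\BU^+_3$, and also in $\BU^-_3$.
Let $\BF=(\BU^\pm)^{\fin}$. If $\BF_3\neq0$, then $\BF_3=\BU^\pm_3$ by
irreducibility. The Hodge decomposition of $\BF$ is flat, so
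$\BF_3^{1,0}$ would be a proper nonzero local subsystem of
$\BU^\pm_3$. Hence $\BF_3=0$.

Since $d$ is prime, the fibers of $\BF$ are vector spaces over
$\BQ(\zeta_d)$. All the $\BF_a$ therefore have the same rank, and
$\BF=0$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S6}

Fix a transcendental number $t$, and put
\[
X=X_t,\qquad P=C_{f_t}\times C_g .
\]
The surface $X$ is smooth, because $f_t$ and $g$ have distinct roots.
We let $\mu_d$ act diagonally on $P$.

\subsection{Passage to the product}\label{S61}

As in the inductive structure of Fermat varieties \cite{S-K}, there is
a dominant rational map
\[
P\dashrightarrow X,\qquad
\bigl((x:y:u),(z:w:v)\bigr)\longmapsto(xv:yv:zu:wu).
\]
The preimage of a general point $(x:y:z:w)$ of $X$ consists of the
pairs $((x:y:u),(z:w:u))$ with $u^d=f_t(x,y)$. These form one free
orbit of $\mu_d$, so $X$ is birational to $P/\mu_d$.

Resolve this map by a birational morphism $\tau:P'\to P$ and a morphism
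$\psi:P'\to X$, with $P'$ smooth and projective. Put
$\Gamma=\tau_*\psi^*$. It acts on $\CH^2(-,1)$ and on $H^2$, compatibly
with $\cl_{2,1}$ and $\reg_{2,1}$.

\begin{lem}\label{L5}
The map $\Gamma$ induces an isomorphism $T(X)\cong T(P)^{\mu_d}$.
\end{lem}

\begin{proof}
On holomorphic $2$-forms, $\Gamma$ is the pull-back along a generically
Galois cover with group $\mu_d$, and $\psi_*\tau^*$ is the trace. Thus
on $2$-forms $\Gamma$ is injective and satisfies
\[
\zeta^*\circ\Gamma=\Gamma\quad(\zeta\in\mu_d),\qquad
\Gamma\circ\psi_*\tau^*=\sum_{\zeta\in\mu_d}\zeta^* .
\]
By Sec.~\ref{S3}(b), the same three statements hold on the
transcendental parts. They say that $\Gamma$ embeds $T(X)$ in
$T(P)^{\mu_d}$ and that every invariant class is in the image.
\end{proof}

The family $\{C_{f_t}\}$ over $S$, with the generic point $t$, is a
spread of $C_{f_t}$, and the curve $Z=C_g$ is defined over $\Qb$. By
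\eqref{E9} and Lemma \ref{L3}(i), Proposition \ref{P1} applies with
$i=j=1$ and $k=2$. We obtain, for each sign:
\begin{equation}\label{E11}
\text{the $\bigl((\BU^\pm)^{\var}_t\otimes H\bigr)$-component of
$\cl_{2,1}$ vanishes on $\CH^2(P,1)$.}
\end{equation}

\subsection{Proof of (i)}\label{S62}

By Lemma \ref{L3}(ii) we can choose the sign so that
$\BV=(\BU^\pm)^{\var}$ is nonzero. Put
\[
W=(\BV_t\otimes H)^{\mu_d}\subset H^2(P)^{\mu_d}.
\]

We claim that $W^{1,1}\neq0$. Since $\BV_t$ is a $\mu_d$-stable Hodge
structure, its complexification contains a nonzero vector
$\alpha\in H_a^{1,0}(C_{f_t})$ for some $a$. This $a$ is divisible by
$d/p$. By \eqref{E7} the space $H^{1,0}_a(C_g)$ has the same dimension
as $H^{1,0}_a(C_{f_t})$, so it contains a vector $\beta\neq0$. Then
$\overline\beta\in H^{0,1}_{d-a}(C_g)\subset H_\BC$, and
$\alpha\otimes\overline\beta$ is a nonzero invariant vector of type
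$(1,1)$. This proves the claim. By \eqref{E2}, $J_\BR(W)\neq0$.

Suppose that $\reg_{2,1}\otimes\BR$ is onto for $X$, and let $I$ be the
image of $\reg_{2,1}\otimes\BR$ for $P$. By Lemma \ref{L5}, $I$
contains $J_\BR(T(P)^{\mu_d})$. It also contains $J_\BR(\NS(P)_\BQ)$,
which comes from decomposable cycles. Hence
\[
I\supset J_\BR\bigl(H^2(P)^{\mu_d}\bigr)\supset J_\BR(W)\neq0 .
\]
On the other hand $I\cap J_\BR(\BV_t\otimes H)=0$, by \eqref{E11} and
Lemma \ref{L1}. This contradiction proves the first assertion. The
second follows because $X_t$ is defined over $\BQ(t)$. \qed

\subsection{Proof of (ii)}\label{S63}

Let $d\geq7$ be prime. By Lemma \ref{L4},
\[
H^1(C_{f_t})\otimes H^1(C_g)
=\bigl((\BU^+)^{\var}_t\otimes H\bigr)\oplus
\bigl((\BU^-)^{\var}_t\otimes H\bigr).
\]
By \eqref{E11}, the component of $\cl_{2,1}$ in this K\"unneth summand
of $H^2(P)$ is zero. The other two K\"unneth summands are spanned by
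divisor classes. So $\cl_{2,1}$ maps $\CH^2(P,1)$ into
$J(\NS(P)_\BQ)$.

Let $\xi\in\CH^2(X,1)$, and let $\eta\in J(T(X))$ be the
$T(X)$-component of $\cl_{2,1}(\xi)$. Then $\Gamma\eta$ is the
$T(P)$-component of $\cl_{2,1}(\Gamma\xi)$, which is zero. By Lemma
\ref{L5}, $\Gamma$ identifies $T(X)$ with a direct summand of $T(P)$,
so $\eta=0$. Thus $\cl_{2,1}(\xi)$ lies in $J(\NS(X)_\BQ)$, which is
the image of the decomposable cycles. \qed

\section{Proof of Theorem \ref{T2}}\label{S7}

\begin{proof}[Proof of {\rm (i)}]
Choose a spread $(\pi:\mathcal Y\to S,\ s)$ of $Y$, and put
$\BV=(R^i\pi_*\BQ)^{\var}$. By hypothesis $\BV\neq0$. Let
\[
Z=E_1\times\cdots\times E_j,\qquad
H=H^1(E_1)\otimes\cdots\otimes H^1(E_j)\subset H^j(Z).
\]
The Hodge group of a product of $j$ pairwise nonisogenous elliptic
curves without complex multiplication is $\mathrm{SL}_2^{\,j}$
\cite{Im}. It acts irreducibly on $H$. So $H$ is simple, of dimension
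$2^j>b_i(Y)\geq\rk\BV$. By Proposition \ref{P1}, the
$(\BV_s\otimes H)$-component of $\cl_{k,1}$ vanishes.

Choose $a$ with $\BV_s^{a,i-a}\neq0$, and put $b=k-1-a$. From
$0\leq a\leq i\leq j$ and $k-1=(i+j)/2$ we get $0\leq b\leq j$. Hence
$H^{b,j-b}\neq0$, and $\BV_s^{a,i-a}\otimes H^{b,j-b}$ is a nonzero
space of type $(k-1,k-1)$. We conclude by Lemma \ref{L1}.
\end{proof}

\begin{proof}[Proof of {\rm (ii)}]
Take $i=1$ for a curve or an Abelian variety, and $i=2$ for a $K3$
surface. There are infinitely many isogeny classes of elliptic curves
over $\Qb$ without complex multiplication, so (i) shows that $H^i(Y)$
is isotrivial. In a suitable spread $\mathcal Y\to S$, the Hodge
decomposition of $R^i\pi_*\BQ$ is therefore flat. Parallel transport
then identifies the integral Hodge structures of all the fibers,
together with the intersection forms in the case of curves and $K3$
surfaces. By the Torelli theorem all the fibers are isomorphic. In
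particular $Y$ is isomorphic to the fiber over a point of $S(\Qb)$.
\end{proof}

\begin{proof}[Proof of {\rm (iii)}]
We have $g\geq1$, and the argument just given shows that $H^1(C)$ is
not isotrivial. So $\BV=(R^1\pi_*\BQ)^{\var}$ is nonzero in a spread of
$C$, and it has rank at most $2g$. Since $n\geq5$, the Hodge structure
$H=H^1(D)$ is simple by Theorem \ref{T3}. Its dimension is
$2\lfloor(n-1)/2\rfloor\geq2g+2$. By Proposition \ref{P1}, the
$(\BV_s\otimes H)$-component of $\cl_{2,1}$ vanishes. As
$\BV_s^{1,0}\otimes H^{0,1}\neq0$, Lemma \ref{L1} applies.
\end{proof}

\end{document}
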